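\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\res}{\mathbin{\restriction}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
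\DeclareMathOperator{\rC}{C}

\begin{document}

\title[Lindenstrauss spaces and quotients of C*-algebras]{Lindenstrauss spaces that are not quotients of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Zippin proved in 1973 that every separable Lindenstrauss space (isometric predual of an $L_1$ space) is a quotient of the space of continuous functions on the Cantor set. We show that a nonseparable Lindenstrauss space need not be isomorphic to a quotient of any space of continuous functions, nor of any C*-algebra. More precisely, we prove the following in ZFC.
\begin{enumerate}
\item In every infinite density there is a Lindenstrauss space~$X$ such that all operators from C*-algebras to~$X$ have separable range.
\item There is a universally $1$-separably injective space into which no operator from a C*-algebra has dense range.
\item In every infinite density there is a simplex space~$Y$ such that all operators from C*-algebras to~$Y$ have range of density at most~$\aleph_1$.
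\end{enumerate}
The least density of a counterexample is~$\aleph_1$ among Lindenstrauss spaces and~$\aleph_2$ among simplex spaces. The method is a quantitative form of Wehrung's passage from unliftable diagrams to unliftable objects.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A \emph{Lindenstrauss space} is a Banach space whose dual is isometric to some~$L_1(\mu)$. The first examples are the spaces~$\rC(L)$, for compact Hausdorff~$L$, and Johnson and Zippin~\cite{JoZi} proved that every separable Lindenstrauss space is a quotient of one of them. Their theorem leaves the following question.
\begin{quote}
\emph{Is every Lindenstrauss space isomorphic to a quotient of some~$\rC(L)$?}
\end{quote}
We know this question from the work of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez, and Moreno~\cite{Ultra,SIBS}, who, as we recall it, credit it to Pe\l czy\'nski. We shall prove that the answer is negative, and that it stays negative if~$\rC(L)$ is replaced by an arbitrary C*-algebra.

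The closest earlier negative results concern complemented subspaces. Benyamini and Lindenstrauss~\cite{BeLi} found a predual of~$\ell_1$ that is complemented in no~$\rC(L)$. No ultrapower of the Gurari\u{\i} space is complemented in an $M$-space~\cite{Ultra}, and no Gurari\u{\i} space, of any density, is complemented in a space~$\rC(L)$ (Garbuli\'nska and Kubi\'s~\cite{GaKu}). Such results do not bear on quotients: by the Johnson--Zippin Theorem, the separable Gurari\u{\i} space and all its ultrapowers \emph{are} quotients of spaces~$\rC(L)$. Alspach~\cite{Alsp} found a predual of~$\ell_1$ that is not isometric to a quotient of~$\rC(L)$ for any \emph{countable}~$L$. For unrestricted~$L$ we know of no earlier counterexample, even to the isometric form of the question.

\subsection*{The main counterexample,} Corollary~\ref{C:Main}, can be given any uncountable density. It is a Lindenstrauss space~$X$, real or complex, such that \emph{every operator from a C*-algebra to~$X$ has separable range}. In particular, the Johnson--Zippin Theorem already fails in density~$\aleph_1$.

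\subsection*{Adding injectivity} An injective Banach space is complemented in some~$\ell_\infty(\Gamma)$, so it is a quotient of a space~$\rC(L)$. Corollary~\ref{C:Inj} shows that injectivity with respect to spaces of bounded density is never enough. For each infinite cardinal~$\tau$, we find a space in which every subset of cardinality~$\tau$ lies in an isometric copy of some~$\ell_\infty(\Gamma)$, and which is not a quotient of a C*-algebra.

\subsection*{Adding an order-unit} A \emph{simplex space} is the space~$\Aff K$ of all continuous affine functions on a Choquet simplex~$K$. Simplex spaces are Lindenstrauss spaces, and for them the failure occurs one cardinal later. Those of density at most~$\aleph_1$ are quotients of spaces~$\rC(L)$, by an argument of Dobbertin (Proposition~\ref{P:Al1}), while one of density~$\aleph_2$ is not a quotient of any C*-algebra (Theorem~\ref{T:Simplex}).

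\subsection*{From diagrams to norm estimates} Our starting point is Wehrung's work~\cite{Defect} on nonstable $\mathrm{K}_0$-theory. There, three copies of the monoid~$(\mathbb{Z}^+)^2$ are identified in pairs, one of the identifications being twisted. The resulting cube commutes, but it cannot be lifted by regular rings or by C*-algebras of real rank~$0$, because the multiplication would force the identifications to hold simultaneously. Infinite combinatorics, in the form developed by Gillibert and Wehrung~\cite{GiWe}, then converts the diagram into a single unliftable object.

We follow that plan, with the spaces~$\ell_\infty^n$ in place of simplicial monoids. Our diagram is built so that \emph{all pairwise compatible functionals can be glued, without any increase of the norm}. One finite configuration will not defeat all isomorphism constants, so we need configurations on which the conflict with multiplication grows without bound. Several ingredients are borrowed.
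\begin{itemize}
\item The construction of Section~\ref{S:Diagram} is a convex analogue of the free interpolation vector spaces of Wehrung~\cite{NonMeas}. It is also related to the iterated push-outs of Avil\'es and Brech~\cite{AvBr} and to the directed systems of Lopez-Abad~\cite{LoAb}.
\item Lemma~\ref{L:Pietsch} is Pietsch's separation argument, in the form familiar from Pisier's noncommutative Grothendieck theorem~\cite{Pisi}.
\item The products of Lemma~\ref{L:Est}(ii) are Riesz products with imaginary coefficients, a device of Salem and Zygmund~\cite{SaZy}.
\item The sign patterns of Section~\ref{S:Simplex} exploit the gap between nonsignalling and quantum correlations, cf. Popescu and Rohrlich~\cite{PoRo}.
\end{itemize}

\section{Organization of the paper}\label{S:Org}

Banach spaces are real unless stated otherwise. C*-algebras are complex, and we view them as real Banach spaces. An \emph{operator} is a bounded real-linear map. A Banach space is a \emph{quotient of a C*-algebra} if it is the range of an operator defined on a C*-algebra. By taking real parts, we see that this covers all spaces isomorphic to quotients of real spaces~$\rC(L)$. The closed unit ball of a Banach space~$E$ is denoted by~$\Ball(E)$.

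A subset~$C$ of a poset~$P$ is a \emph{lower set} if $q\leq p\in C$ implies $q\in C$. We set $\dnw p:=\setm{q\in P}{q\leq p}$, and we call~$P$ \emph{lower finite} if all the sets~$\dnw p$ are finite. The main example is the poset~$[\kappa]^{<\omega}$ of all finite subsets of a cardinal~$\kappa$.

\textbf{In Sections~\ref{S:Basic} and~\ref{S:Est}}, we state the standard facts that we use.

\textbf{In Section~\ref{S:Diagram}}, we associate two Banach spaces, $X(P)$ and~$Y(P)$, with a well-founded directed poset~$P$, and we prove the Gluing Lemma for both.

\textbf{In Section~\ref{S:Small}}, we measure how far a bounded set is from being supported by a small lower set. In~$X(P)$, these distances add up (Lemma~\ref{L:Add}).

\textbf{In Section~\ref{S:Main}}, we prove the main result, Theorem~\ref{T:Main}, which concerns~$X(P)$.

\textbf{In Section~\ref{S:Simplex}}, we treat the simplex space~$Y([\kappa]^{<\omega})$. This section does not depend on Section~\ref{S:Main}.

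\textbf{In Section~\ref{S:Al1}}, we check that the cardinal obtained for simplex spaces is optimal.

\textbf{In Section~\ref{S:Pbs}}, we raise two further questions.

\section{Basic notions about Lindenstrauss spaces, simplices, $\Delta$-systems}\label{S:Basic}

The Lindenstrauss spaces are exactly the spaces that are $\mathcal{L}_{\infty,1+\eps}$ for every $\eps>0$ (Lazar and Lindenstrauss~\cite{LaLi}; see also Lacey~\cite{Lace}, and Nielsen and Olsen~\cite{NiOl} for complex scalars). We need only the following consequence.

\begin{proposition}\label{P:Lind}
A real or complex Banach space which is the closure of a directed union of subspaces, each isometric to some~$\ell_\infty(\Gamma)$, is a Lindenstrauss space.
\end{proposition}

For a compact convex set~$K$, we endow~$\Aff K$ with the supremum norm and the pointwise ordering. For the following facts, see Goodearl~\cite[Chapters~7 and~11]{Gpoag}.

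\begin{proposition}\label{P:Simplex}
Let~$K$ be a nonempty compact convex set.
\begin{enumerate}
\item A linear subspace of~$\Aff K$ that contains the constants and separates the points of~$K$ is dense.
\item If~$K$ is the inverse limit of a directed system of Choquet simplices and continuous affine maps, then~$K$ is a Choquet simplex.
\item If~$K$ is a Choquet simplex, then~$\Aff K$ has \emph{Riesz decomposition}: whenever $0\leq g\leq f_1+\dots+f_n$ with all $f_j\geq0$, we can write $g=g_1+\dots+g_n$ with $0\leq g_j\leq f_j$.
\end{enumerate}
\end{proposition}

A family of sets is a \emph{$\Delta$-system with root~$R$} if any two members with distinct indices have intersection~$R$. We use two cases of the $\Delta$-System Lemma (cf. Kunen \cite[Theorem~II.1.6]{Kune}).

\begin{proposition}\label{P:Delta}
In each of the following cases, a family $(F_\alpha)_{\alpha<\lambda}$ of sets has a subfamily, with~$\lambda$ indices, which is a $\Delta$-system:
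\begin{enumerate}
\item $\lambda$ is regular and uncountable, and all the~$F_\alpha$ are finite;
\item $\lambda=(2^\tau)^+$ for an infinite cardinal~$\tau$, and $\card F_\alpha\leq\tau$ for all~$\alpha$.
\end{enumerate}
\end{proposition}

\begin{corollary}[folklore]\label{C:Free}
Let~$I$ be an uncountable set and let~$E(\alpha)$ be a finite set, for each $\alpha\in I$. Then~$I$ has an uncountable subset which is \emph{free} for~$E$, that is, $\alpha'\notin E(\alpha)$ for any two distinct elements~$\alpha$, $\alpha'$ of that subset.
\end{corollary}

\begin{proof}
Extract an uncountable $\Delta$-system from the sets $E(\alpha)\cup\set{\alpha}$, and discard the indices that belong to the root.
\end{proof}

\section{Basic estimates in C*-algebras}\label{S:Est}

For a C*-algebra~$A$, we set $\Sk(A):=\setm{h\in\Ball(A)}{h^*=-h}$. This set is convex and symmetric. A \emph{Hadamard matrix} of order~$m$ is an $m\times m$ matrix with entries~$\pm1$ and orthogonal rows. It has operator norm~$\sqrt m$, and there is one whenever~$m$ is a power of~$2$.

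\begin{lemma}\label{L:Est}
The following statements hold in every unital C*-algebra~$A$.
\begin{enumerate}
\item $\norm{\sum_ju_jb_j}^2\leq\norm{\sum_ju_ju_j^*}\cdot\norm{\sum_jb_j^*b_j}$, for all finite families~$(u_j)$, $(b_j)$ in~$A$.
\item If $k\leq n$, $t=n^{-1/2}$, and $h_1,\dots,h_k\in\Sk(A)$, then
\[
\norm{(1+th_1)\cdots(1+th_k)}\leq2\,.
\]
\item If $(H_{jk})$ is a Hadamard matrix of order~$m$ and $a_j,b,c_k\in\Ball(A)$, then $\norm{\sum_{j,k}H_{jk}a_jbc_k}\leq m^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in~(i) is the product of a row by a column. For~(ii), the equation $(1+th_j)^*(1+th_j)=1+t^2h_j^*h_j$ bounds the norm of the product by $(1+1/n)^{n/2}<2$. The sum in~(iii) is the product of the row~$(a_j)$, the matrix $(H_{jk}b)$, and the column~$(c_k)$, each of which has norm at most~$\sqrt m$.
\end{proof}

For a state~$\mu$ on~$A$, we shall use the Hilbertian seminorm $|u|_\mu:=\mu(uu^*)^{1/2}$.

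\begin{lemma}\label{L:Pietsch}
Let~$A$ be a nonzero unital C*-algebra and let $N\colon A\to[0,\infty)$ be positively homogeneous. Suppose that $\sum_jN(u_j)^2\leq\norm{\sum_ju_ju_j^*}$ for every finite family~$(u_j)$ in~$A$. Then~$A$ has a state~$\mu$ such that $N(u)\leq|u|_\mu$ for all $u\in A$.
\end{lemma}

\begin{proof}
The finite sums $\sum_j(u_ju_j^*-N(u_j)^21)$ form a convex cone in the self-adjoint part of~$A$. By assumption, each of them has a nonnegative number in its spectrum. Hence that cone is disjoint from the open convex cone of all negative invertible elements. The Hahn--Banach Theorem yields a continuous functional~$\mu$ which is nonnegative on the first cone and negative on the second. Then~$\mu$ is positive and $\mu(1)>0$, and $\mu/\mu(1)$ is as required.
\end{proof}

\section{A diagram of $\ell_\infty$ spaces; gluing functionals}\label{S:Diagram}

Fix a nonempty, well-founded, upward directed poset~$P$. The construction has two variants, which we describe together. For a nonempty set~$\Omega$, let~$D(\Omega)$ be
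\begin{itemize}
\item the unit ball of~$\ell_\infty(\Omega)^*$, in the \emph{signed variant};
\item the set of all states (positive unital functionals) on~$\ell_\infty(\Omega)$, in the \emph{positive variant}.
\end{itemize}
In both cases $D(\Omega)$ is convex and weak* compact, and it contains the evaluations at the points of~$\Omega$.

By recursion on $p\in P$, we define a nonempty set~$\Omega_p$ and linear contractions $\iota_q^p\colon\ell_\infty(\Omega_q)\to\ell_\infty(\Omega_p)$, for $q<p$, such that $\iota_q^p\circ\iota_r^q=\iota_r^p$ whenever $r<q<p$. In the positive variant, these maps will be positive and unital. A \emph{thread} on a lower set~$C$ is a family $(\varphi_q)_{q\in C}\in\prod_{q\in C}D(\Omega_q)$ such that $\varphi_q\circ\iota_r^q=\varphi_r$ whenever $r<q$ in~$C$. Let~$\partial_p$ be the compact convex set of all threads on $\setm{q}{q<p}$; it is a singleton if~$p$ is minimal. We set
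\[
\Omega_p:=(\ext\partial_p)\times\set{-1,1}\,,\qquad
(\iota_q^pf)(\omega,s):=\omega_q(f)\quad\text{for }f\in\ell_\infty(\Omega_q)\,,
\]
where $\ext\partial_p$ is the set of extreme points of~$\partial_p$. The stated properties of~$\iota_q^p$ hold because each~$\omega$ is a thread. The map
\[
D(\Omega_p)\to\partial_p\,,\quad\varphi\mapsto(\varphi\circ\iota_q^p)_{q<p}
\]
is continuous and affine, and it sends the evaluation at $(\omega,s)$ to~$\omega$. By the Krein--Milman Theorem it is surjective. We fix a right inverse $\sigma_p\colon\partial_p\to D(\Omega_p)$, which need be neither affine nor continuous. The set~$\partial_p$, and thus also~$\Omega_p$, is indeed nonempty: the recursion $\varphi_q:=\sigma_q((\varphi_r)_{r<q})$, for $q<p$, defines one of its elements.

The same recursion extends every thread on a lower set~$C$ to a thread on~$P$:
\begin{equation}\label{Eq:Ext}
\varphi_p:=\sigma_p\bigl((\varphi_q)_{q<p}\bigr)\quad\text{for each }p\in P\setminus C\,.
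\end{equation}
In particular, every element of~$D(\Omega_q)$ is a component of some thread on~$P$. Hence \emph{all the maps~$\iota_q^p$ are isometric}.

\begin{definition}\label{D:XP}
The completion of the direct limit of the spaces $\ell_\infty(\Omega_p)$ is denoted by~$X(P)$ in the signed variant and by~$Y(P)$ in the positive variant.
\end{definition}

Let~$X$ be either of these spaces. We denote by~$X_p$ the canonical copy of $\ell_\infty(\Omega_p)$ in~$X$. For a lower set~$C$, we denote by~$X_C$ the closed linear span of $\bigcup_{p\in C}X_p$; it is zero if~$C$ is empty. We identify the set of all threads on~$P$ with a subset~$D$ of~$X^*$. In the signed variant, $D=\Ball(X^*)$. In the positive variant, $D$ consists of the functionals that restrict to a state on each~$X_p$; we call them the states of~$X$.

\begin{lemma}[Gluing Lemma]\label{L:Glue}
Let $(C_j)_{j\in J}$ be a family of lower sets, and let $\varphi^j\in D$, for $j\in J$. Suppose that~$\varphi^j$ and~$\varphi^k$ agree on~$X_{C_j\cap C_k}$ for all $j,k\in J$. Then there exists $\varphi\in D$ that agrees with~$\varphi^j$ on~$X_{C_j}$ for each $j\in J$.

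Furthermore, once the sets~$C_j$ are fixed, $\varphi$ can be chosen in such a way that for each $p\in P$, its restriction to~$X_p$ depends only on the restrictions $\varphi^j\res X_{C_j\cap\dnw p}$, for $j\in J$.
\end{lemma}

\begin{proof}
The given functionals define a thread on $C:=\bigcup_jC_j$. Extend it by~\eqref{Eq:Ext}. By induction on~$p$, the component of the extension at~$p$ depends only on the given components indexed by $C\cap\dnw p$.
\end{proof}

\begin{lemma}\label{L:Proper}
Define $x_p\in X_p$ by $x_p(\omega,s):=s$. Then $\dist(x_p,X_C)=1$ for every lower set~$C$ such that $p\notin C$. In particular, $X_C\neq X$ whenever $C\neq P$.
\end{lemma}

\begin{proof}
Fix $\omega\in\ext\partial_p$, and extend the evaluations at $(\omega,\pm1)$ to $\varphi^\pm\in D$. These functionals agree on~$X_q$ for each $q<p$, thus on~$X_{C\cap\dnw p}$. By Lemma~\ref{L:Glue}, some $\psi\in D$ agrees with~$\varphi^+$ on~$X_C$ and with~$\varphi^-$ on~$X_p$. The functional $(\varphi^+-\psi)/2$ has norm at most~$1$, vanishes on~$X_C$, and sends~$x_p$ to $1=\norm{x_p}$.
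\end{proof}

\begin{proposition}\label{P:XP}
Both~$X(P)$ and~$Y(P)$ are Lindenstrauss spaces. If~$P$ is infinite and lower finite, then all the sets~$\Omega_p$ are finite, both spaces have density~$\card P$, and~$Y(P)$ is a simplex space.
\end{proposition}

\begin{proof}
The first statement follows from Proposition~\ref{P:Lind}. Let~$P$ be infinite and lower finite. If~$\Omega_q$ is finite for each $q<p$, then~$\partial_p$ is the intersection of a finite product of polytopes with a linear subspace. So it is a polytope, and~$\Omega_p$ is finite. By induction, all the~$X_p$ are finite-dimensional, and the density is at most~$\card P$. Equality holds because, by Lemma~\ref{L:Proper}, $\norm{x_p-x_q}\geq1$ whenever $p\neq q$.

In the positive variant, $D$ is the inverse limit of the finite-dimensional simplices~$D(\Omega_p)$, so it is a Choquet simplex. The evaluation map $Y(P)\to\Aff D$ is isometric, and it is surjective by Proposition~\ref{P:Simplex}(i).
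\end{proof}

\section{The distance to small subspaces}\label{S:Small}

We keep the notation of Section~\ref{S:Diagram}.

\begin{definition}\label{D:Adm}
A regular uncountable cardinal~$\lambda$ is \emph{admissible} for~$P$ if $\card\dnw p<\lambda$ for each $p\in P$, and every family $(\dnw p_\alpha)_{\alpha<\lambda}$ has a subfamily, with~$\lambda$ indices, which is a $\Delta$-system.
\end{definition}

By Proposition~\ref{P:Delta}, every regular uncountable cardinal is admissible for a lower finite poset. Fix an admissible cardinal~$\lambda$, and call a set \emph{small} if it has fewer than~$\lambda$ elements. For a nonempty bounded subset~$B$ of~$X$, we set
\[
\chi(B):=\min\Bigl\{\sup_{b\in B}\dist(b,X_C)\Bigm|C\text{ is a small lower set of }P\Bigr\}\,.
\]
The minimum exists because a countable union of small lower sets is a small lower set. For the same reason, every element of~$X$ belongs to~$X_C$ for some small~$C$. Clearly $\chi(cB)=c\chi(B)$ for each $c\geq0$.

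\begin{lemma}\label{L:Reduce}
Suppose that $\chi(Q(\Sk(A)))=0$ for every nonzero unital C*-algebra~$A$ and every operator $Q\colon A\to X$ of norm at most~$1$. Then the range of every operator from a C*-algebra to~$X$ is contained in~$X_C$ for some small lower set~$C$.
\end{lemma}

\begin{proof}
Extend the given operator~$Q$ to the unitization $A\oplus\CC$, by zero on~$\CC$, and rescale it. Apply the assumption to both~$Q$ and $a\mapsto Q(ia)$. The conclusion follows, since a C*-algebra~$A$ is the real linear span of $\Sk(A)\cup i\Sk(A)$.
\end{proof}

\begin{lemma}\label{L:Extract}
Let $B\subseteq X$ be nonempty and bounded, let $\gamma<\chi(B)$, and let $\eta>0$. Then there are $p_\alpha\in P$, $b_\alpha\in B$, $y_\alpha\in X_{p_\alpha}$, and $\psi_\alpha\in\Ball(X^*)$, for $\alpha<\lambda$, such that $(\dnw p_\alpha)_{\alpha<\lambda}$ is a $\Delta$-system, say with root~$R$, and
\[
\norm{b_\alpha-y_\alpha}<\eta\,,\qquad\psi_\alpha(y_\alpha)>\gamma\,,\qquad
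\psi_\alpha\res X_R=0\,,\qquad\text{for each }\alpha<\lambda\,.
\]
\end{lemma}

\begin{note}
The root~$R$ is a small lower set. As the sets $\dnw p_\alpha\setminus R$ are pairwise disjoint, any given small set meets fewer than~$\lambda$ of them.
\end{note}

\begin{proof}
We proceed by recursion on~$\alpha$. The lower set $C_\alpha:=\bigcup_{\beta<\alpha}\dnw p_\beta$ is small, so some $b_\alpha\in B$ satisfies $\dist(b_\alpha,X_{C_\alpha})>\gamma$. By the Hahn--Banach Theorem, some $\psi_\alpha\in\Ball(X^*)$ vanishes on~$X_{C_\alpha}$ and satisfies $\psi_\alpha(b_\alpha)>\gamma$. Choose~$p_\alpha$ and $y_\alpha\in X_{p_\alpha}$ with~$y_\alpha$ close enough to~$b_\alpha$ for both required inequalities to hold.

Now pass to a $\Delta$-system with~$\lambda$ indices and root~$R$, and delete its least index~$\alpha_0$. Each remaining index~$\alpha$ satisfies $R\subseteq\dnw p_{\alpha_0}\subseteq C_\alpha$.
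\end{proof}

The next lemma is specific to the signed variant.

\begin{lemma}\label{L:Add}
Let $B_1$, \dots, $B_n$ be nonempty bounded subsets of~$X(P)$. Then
\[
\chi(B_1)+\dots+\chi(B_n)\leq\sup\setm{\norm{b_1+\dots+b_n}}{b_1\in B_1,\dots,b_n\in B_n}\,.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$. Apply Lemma~\ref{L:Extract} to each~$B_j$, with $\gamma:=\chi(B_j)-\eta$, and denote the root by~$R_j$. For $j=1,\dots,n$ in turn, select a member $(p_j,b_j,y_j,\psi_j)$ of the $j$-th family such that $\dnw p_j\setminus R_j$ is disjoint from the small set
\[
R_1\cup\dots\cup R_n\cup\dnw p_1\cup\dots\cup\dnw p_{j-1}\,.
\]
Let $j<k$. The choice of~$p_k$ gives $\dnw p_j\cap\dnw p_k\subseteq R_k$, and the choice of~$p_j$ gives $\dnw p_j\cap R_k\subseteq R_j$. Hence both~$\psi_j$ and~$\psi_k$ vanish on $X_{\dnw p_j\cap\dnw p_k}$. As $D=\Ball(X^*)$, Lemma~\ref{L:Glue} yields $\psi\in\Ball(X^*)$ such that $\psi(y_j)=\psi_j(y_j)$ for each~$j$. Therefore,
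\[
\norm{b_1+\dots+b_n}\geq\sum_j\psi(b_j)\geq\sum_j(\chi(B_j)-2\eta)\,.\qedhere
\]
\end{proof}

\section{Operators from C*-algebras: a counterexample of density~$\aleph_1$}\label{S:Main}

In this section $X=X(P)$, and~$\lambda$ is admissible for~$P$. We first show that, modulo small subspaces, an operator into~$X$ is controlled by a single state.

\begin{lemma}\label{L:Dom}
Let~$A$ be a nonzero unital C*-algebra and let $Q\colon A\to X$ be an operator of norm at most~$1$. Then~$A$ has a state~$\mu$ such that
\[
\chi\bigl(Q(u\Ball(A))\bigr)\leq|u|_\mu\,,\quad\text{for each }u\in A\,.
\]
\end{lemma}

\begin{proof}
Denote the left hand side by~$N(u)$. Let $u_1,\dots,u_n\in A$, and let $c_1$, \dots, $c_n$ be nonnegative reals with $\sum_jc_j^2=1$. By Lemmas~\ref{L:Add} and~\ref{L:Est}(i),
\[
\sum_jc_jN(u_j)\leq\sup_{b_1,\dots,b_n\in\Ball(A)}\Bigl\Vert\sum_ju_j(c_jb_j)\Bigr\Vert
\leq\Bigl\Vert\sum_ju_ju_j^*\Bigr\Vert^{1/2}\,.
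\]
Taking the supremum over~$(c_j)$, we obtain the assumption of Lemma~\ref{L:Pietsch}.
\end{proof}

\begin{theorem}\label{T:Main}
Let~$\lambda$ be an admissible cardinal for a nonempty, well-founded, directed poset~$P$. Then the range of every operator from a C*-algebra to $X=X(P)$ is contained in~$X_C$, for some lower set~$C$ with $\card C<\lambda$.
\end{theorem}

We shall build a Riesz product one factor at a time, keeping it close to~$1$ in the seminorm~$|\cdot|_\mu$. At the same time we modify a functional, so that it gains a fixed amount on each new factor and loses nothing on the earlier ones.

\begin{proof}
Suppose otherwise. By Lemma~\ref{L:Reduce}, there are a nonzero unital C*-algebra~$A$, an operator $Q\colon A\to X$ of norm at most~$1$, and $\delta>0$ such that $\chi(Q(\Sk(A)))>2\delta$. Lemma~\ref{L:Extract} yields a $\Delta$-system $(\dnw p_\alpha)_{\alpha<\lambda}$ with root~$R$, together with $a_\alpha\in\Sk(A)$, $y_\alpha\in X_{p_\alpha}$, and $\psi_\alpha\in\Ball(X^*)$ such that
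\begin{equation}\label{Eq:Data}
\norm{Qa_\alpha-y_\alpha}<\delta\,,\qquad\psi_\alpha(y_\alpha)>2\delta\,,\qquad\psi_\alpha\res X_R=0\,.
\end{equation}
Let~$\mu$ be given by Lemma~\ref{L:Dom}. Fix an integer $n>16/\delta^2$, and set $t:=n^{-1/2}$ and $\eta:=\delta/(4n)$. We shall construct $h_1,\dots,h_n\in\Sk(A)$ and $\varphi_0,\dots,\varphi_n\in\Ball(X^*)$ such that the products $w_k:=(1+th_1)\cdots(1+th_k)$ satisfy
\begin{equation}\label{Eq:Ind}
\varphi_k\res X_R=0\,,\qquad|w_k-1|_\mu\leq k\eta\,,\qquad\varphi_k(Qw_k)\geq kt\delta/2\,.
\end{equation}
For $k=0$ we have $w_0=1$, and we take $\varphi_0:=0$.

Suppose that~\eqref{Eq:Ind} holds for some $k<n$, and set $u:=w_k-1$. By Lemma~\ref{L:Est}(ii), $\norm{w_k}\leq2$ and $\norm{u}\leq3$. By the choice of~$\mu$, there is a small lower set~$C$ such that
\begin{equation}\label{Eq:C}
\dist(Q(ub),X_C)\leq k\eta\,,\quad\text{for each }b\in\Ball(A)\,.
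\end{equation}
After enlarging~$C$, we may assume that $R\subseteq C$ and $Qw_k\in X_C$. Pick an integer $m\geq13/\eta^2$ and an $m$-element set $J\subseteq\lambda$ such that $\dnw p_\alpha\cap C=R$ for each $\alpha\in J$.

\emph{The new factor.} The formula
\[
F(h):=|w_kh|_\mu^2+\varphi_k(Q(uh))^2
\]
defines a quadratic form on the real vector space~$A$, bounded by $4+9=13$ on~$\Ball(A)$. The average of $F\bigl(\frac1m\sum_{\alpha\in J}s_\alpha a_\alpha\bigr)$, over all choices of signs $s_\alpha=\pm1$, is equal to $m^{-2}\sum_{\alpha\in J}F(a_\alpha)$, so it is at most $13/m\leq\eta^2$. Hence we can fix signs for which the element $h_{k+1}:=\frac1m\sum_{\alpha\in J}s_\alpha a_\alpha$ of~$\Sk(A)$ satisfies
\begin{equation}\label{Eq:h}
|w_kh_{k+1}|_\mu\leq\eta\quad\text{and}\quad|\varphi_k(Q(uh_{k+1}))|\leq\eta\,.
\end{equation}
As $w_{k+1}=w_k+tw_kh_{k+1}$ and $t\leq1$, it follows that $|w_{k+1}-1|_\mu\leq(k+1)\eta$.

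\emph{The new functional.} The lower sets~$C$ and~$\dnw p_\alpha$, for $\alpha\in J$, meet pairwise in~$R$. The functionals~$\varphi_k$ and~$s_\alpha\psi_\alpha$ all vanish on~$X_R$. By Lemma~\ref{L:Glue}, there exists $\varphi_{k+1}\in\Ball(X^*)$ that agrees with~$\varphi_k$ on~$X_C$, and with~$s_\alpha\psi_\alpha$ on~$X_{p_\alpha}$ for each $\alpha\in J$. In particular, $\varphi_{k+1}$ vanishes on~$X_R$, and $\varphi_{k+1}(Qw_k)=\varphi_k(Qw_k)$. By~\eqref{Eq:Data},
\[
\varphi_{k+1}(Qh_{k+1})\geq\frac1m\sum_{\alpha\in J}\bigl(\psi_\alpha(y_\alpha)-\delta\bigr)>\delta\,.
\]
The functional $\varphi_{k+1}-\varphi_k$ vanishes on~$X_C$ and has norm at most~$2$. So~\eqref{Eq:C} and~\eqref{Eq:h} yield
\[
|\varphi_{k+1}(Q(uh_{k+1}))|\leq2k\eta+\eta\leq2n\eta=\delta/2\,.
\]
Since $w_{k+1}=w_k+th_{k+1}+tuh_{k+1}$, we obtain
\[
\varphi_{k+1}(Qw_{k+1})\geq\varphi_k(Qw_k)+t\delta-t\delta/2\geq(k+1)t\delta/2\,,
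\]
which completes the induction step.

For $k=n$, \eqref{Eq:Ind} and Lemma~\ref{L:Est}(ii) give $\delta\sqrt n/2\leq\varphi_n(Qw_n)\leq\norm{w_n}\leq2$. This contradicts the choice of~$n$.
\end{proof}

\begin{corollary}\label{C:Main}
For every infinite cardinal~$\kappa$, there is a real \textup{(}resp., complex\textup{)} Lindenstrauss space~$X$ of density~$\kappa$ such that every operator from a C*-algebra to~$X$ has separable range. In particular, there is a Lindenstrauss space of density~$\aleph_1$ which is not isomorphic to a quotient of any space~$\rC(L)$, nor of any C*-algebra.
\end{corollary}

\begin{proof}
In the real case, take $X:=X([\kappa]^{<\omega})$ and $\lambda:=\aleph_1$. By Proposition~\ref{P:XP}, $X$ is a Lindenstrauss space of density~$\kappa$, and~$X_C$ is separable whenever~$C$ is countable. Now apply Theorem~\ref{T:Main}.

In the complex case, endow $X\oplus iX$ with the norm
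\[
\norm{x+iy}:=\sup_{\theta\in\mathbb{R}}\norm{(\cos\theta)x+(\sin\theta)y}\,.
\]
Each $X_p\oplus iX_p$ is isometric to the complex space $\ell_\infty(\Omega_p)$, so $X\oplus iX$ is a complex Lindenstrauss space. An operator into it is a pair of operators into~$X$.
\end{proof}

A Banach space~$X$ is \emph{universally $1$-separably injective} if every operator from a separable subspace of a Banach space~$E$ to~$X$ extends to~$E$ with the same norm (cf.~\cite{SIBS}).

\begin{corollary}\label{C:Inj}
For every infinite cardinal~$\tau$, there is a Lindenstrauss space~$X$ with the following properties.
\begin{enumerate}
\item Every subset of~$X$ of cardinality at most~$\tau$ is contained in a subspace isometric to some~$\ell_\infty(\Gamma)$. In particular, $X$ is universally $1$-separably injective.
\item No operator from a C*-algebra to~$X$ has dense range.
\end{enumerate}
\end{corollary}

\begin{proof}
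Set $\lambda:=(2^\tau)^+$. We build a poset~$P$ in~$\tau^+$ stages, starting from an antichain with~$\lambda$ elements. At each later stage, consider all the nonempty lower sets~$C$, with $\card C\leq\tau$, of the poset built so far. For each of them, add a new element whose strict predecessors are the elements of~$C$.

The resulting poset is well-founded, and $\card\dnw p\leq\tau$ for each $p\in P$. Since~$\tau^+$ is regular, every subset of~$P$ of cardinality at most~$\tau$ has an upper bound. Set $X:=X(P)$. Each element of~$X$ is the limit of a sequence from $\bigcup_pX_p$, so every subset of~$X$ of cardinality at most~$\tau$ lies in a single~$X_p$. As $X_p\cong\ell_\infty(\Omega_p)$ is $1$-injective, (i) follows.

By Proposition~\ref{P:Delta}(ii), $\lambda$ is admissible for~$P$. As $\card P\geq\lambda$, (ii) follows from Theorem~\ref{T:Main} and Lemma~\ref{L:Proper}.
\end{proof}

\section{From the cube to Hadamard matrices: a simplex space of density~$\aleph_2$}\label{S:Simplex}

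In the positive variant only states can be glued, so the proof of Lemma~\ref{L:Add} is no longer available. We use instead the configuration behind Wehrung's cube. Read dually, that cube describes three random signs subject to $\eps_0\eps_1=-1$ and $\eps_0\eps_2=\eps_1\eps_2=1$. The three laws of pairs are compatible, but there is no joint law. In Claim~\ref{Cl:Grid} below, the triangle is replaced by a complete bipartite graph whose edges are signed by a Hadamard matrix of order~$m$. The discrepancy then grows like~$\sqrt m$.

\begin{theorem}\label{T:Simplex}
Let~$\kappa$ be an infinite cardinal. Then $Y([\kappa]^{<\omega})$ is a simplex space of density~$\kappa$, and every operator from a C*-algebra to it has range of density at most~$\aleph_1$. In particular, if $\kappa\geq\aleph_2$, then it is not a quotient of any C*-algebra.
\end{theorem}

\begin{proof}
Set $P:=[\kappa]^{<\omega}$, $X:=Y(P)$, and $\lambda:=\aleph_2$. The first statement is contained in Proposition~\ref{P:XP}. Suppose that the second one fails. By Lemmas~\ref{L:Reduce} and~\ref{L:Extract}, there are a unital C*-algebra~$A$, an operator $Q\colon A\to X$ of norm at most~$1$, a real $\delta>0$, a $\Delta$-system $(p_\alpha)_{\alpha<\omega_2}$ of finite subsets of~$\kappa$ with root~$r$, and elements $a_\alpha\in\Sk(A)$, $y_\alpha\in X_{p_\alpha}$, $\psi_\alpha\in\Ball(X^*)$ such that
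\[
\norm{Qa_\alpha-y_\alpha}<\delta\,,\qquad\psi_\alpha(y_\alpha)>4\delta\,,\qquad\psi_\alpha\res X_r=0\,.
\]

\emph{Replacing the functionals by states.} The restriction of~$\psi_\alpha$ to~$X_{p_\alpha}$ is a signed measure on the finite set~$\Omega_{p_\alpha}$. Its positive and negative parts~$\nu_\alpha^\pm$ have the same restriction~$\rho_\alpha$ to~$X_r$. As $1\in X_r$ and $\norm{\psi_\alpha}\leq1$, we get $\rho_\alpha(1)\leq1/2$. So~$\rho_\alpha$ is dominated by a probability measure on~$\Omega_r$ with rational weights. There are only countably many such measures. After passing to~$\aleph_2$ of the indices and renumbering them, we may thus assume that a single one, say~$\rho$, dominates all the~$\rho_\alpha$.

Being a multiple of a state, $\rho-\rho_\alpha$ extends to a positive functional~$\zeta_\alpha$ on~$X_{p_\alpha}$. Then $\nu_\alpha^\pm+\zeta_\alpha$ are states on~$X_{p_\alpha}$. Extend them to $\varphi_\alpha^{\pm1}\in D$. Both extensions restrict to~$\rho$ on~$X_r$, and their difference agrees with~$\psi_\alpha$ on~$X_{p_\alpha}$.

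\emph{Walsh coefficients.} Endow $\Sigma:=\set{-1,1}^{\omega_2}$ with its Haar probability measure. For $\eps\in\Sigma$, let $\varphi_\eps\in D$ be obtained by applying Lemma~\ref{L:Glue} to the lower sets~$\dnw p_\alpha$ and the states~$\varphi_\alpha^{\eps_\alpha}$. For each $q\in P$, the set
\[
c(q):=\setm{\alpha<\omega_2}{q\cap p_\alpha\not\subseteq r}
\]
is finite. By the last part of Lemma~\ref{L:Glue}, $\varphi_\eps\res X_q$ depends only on $\eps\res c(q)$. In particular, $\eps\mapsto\varphi_\eps(x)$ is continuous for each $x\in X$. For a finite set $U\subseteq\omega_2$, put $\eps_U:=\prod_{\alpha\in U}\eps_\alpha$, and define $\theta_U\in\Ball(X^*)$ by
\[
\theta_U(x):=\int_\Sigma\eps_U\,\varphi_\eps(x)\,d\eps\,.
\]
Then
\begin{align}
\theta_U\res X_q&=0&&\text{whenever }U\not\subseteq c(q)\,,\label{Eq:Van}\\
\theta_\varnothing\pm\theta_U&\in D&&\text{whenever }U\neq\varnothing\,,\label{Eq:State}
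\end{align}
the latter because $1\pm\eps_U$ is a probability density on~$\Sigma$.

Let~$a_U$ be the product of the~$a_\alpha$, for $\alpha\in U$, taken in increasing order of the indices, with $a_\varnothing:=1$. We set $d(U):=\theta_U(Qa_U)$. Since $\theta_{\set{\alpha}}(y_\alpha)=\psi_\alpha(y_\alpha)/2>2\delta$, we have
\begin{equation}\label{Eq:d}
d(\varnothing)\geq-1\quad\text{and}\quad d(\set{\alpha})>\delta\quad\text{for each }\alpha<\omega_2\,.
\end{equation}

\begin{claim}\label{Cl:Grid}
Let $\xi<\omega_2$ and let~$V$ be a finite subset of~$\xi$. For all $\beta\in[\xi,\omega_2)$, with at most~$\aleph_1$ exceptions, there are only countably many $\alpha<\min(V\cup\set{\xi})$ such that $d(\set{\alpha}\cup V\cup\set{\beta})\neq0$.
\end{claim}

\begin{proof}[Proof of Claim]
For a pair $e=(\alpha,\beta)$ with $\alpha<\min(V\cup\set{\xi})$ and $\xi\leq\beta<\omega_2$, set $U_e:=\set{\alpha}\cup V\cup\set{\beta}$. Thus $a_{U_e}=a_\alpha a_Va_\beta$. If the claim fails, then there is a rational $\gamma>0$ such that the set
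\[
I_\beta:=\setm{\alpha<\min(V\cup\set{\xi})}{|d(U_{(\alpha,\beta)})|>3\gamma}
\]
is uncountable for~$\aleph_2$ values of~$\beta$. For each pair~$e$, choose $q_e\in P$ and $z_e\in X_{q_e}$ such that $\norm{Qa_{U_e}-z_e}<\gamma$. Let $m>1/\gamma^2$ be a power of~$2$.

By Corollary~\ref{C:Free}, each uncountable~$I_\beta$ has an $m$-element subset which is free for the map $\alpha\mapsto c(q_{(\alpha,\beta)})$. As~$\xi$ has at most~$\aleph_1$ finite subsets, the same subset~$I$ serves for~$\aleph_2$ values of~$\beta$. Among those values, Corollary~\ref{C:Free} yields an $m$-element set~$J$ which is free for the map $\beta\mapsto\bigcup_{\alpha\in I}c(q_{(\alpha,\beta)})$.

Let $e=(\alpha,\beta)$ and $e'=(\alpha',\beta')$ be distinct elements of $I\times J$. If $\beta'\neq\beta$, then $\beta'\notin c(q_e)$. If $\beta'=\beta$, then $\alpha'\notin c(q_e)$. In both cases, $\theta_{U_{e'}}$ vanishes on~$X_{q_e}$, by~\eqref{Eq:Van}. By symmetry, both~$\theta_{U_e}$ and~$\theta_{U_{e'}}$ vanish on~$X_{q_e\cap q_{e'}}$.

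Let $(H_e)_{e\in I\times J}$ be a Hadamard matrix, and let~$s_e$ be the sign of $H_ed(U_e)$. By~\eqref{Eq:State} and the previous paragraph, Lemma~\ref{L:Glue} applies to the lower sets~$\dnw q_e$ and the states $\theta_\varnothing+s_e\theta_{U_e}$. It also applies to the states $\theta_\varnothing-s_e\theta_{U_e}$. Half the difference of the two resulting states is a functional $\psi\in\Ball(X^*)$ which agrees with~$s_e\theta_{U_e}$ on~$X_{q_e}$, for each $e\in I\times J$. Hence
\[
H_e\psi(Qa_{U_e})\geq H_es_e\theta_{U_e}(z_e)-\gamma\geq|d(U_e)|-2\gamma>\gamma\,.
\]
Summing over~$e$ and using Lemma~\ref{L:Est}(iii), we get
\[
\gamma m^2\leq\Bigl\Vert\sum_{(\alpha,\beta)\in I\times J}H_{(\alpha,\beta)}a_\alpha a_Va_\beta\Bigr\Vert\leq m^{3/2}\,,
\]
which contradicts the choice of~$m$.
\end{proof}

\begin{claim}\label{Cl:Hom}
For each positive integer~$n$, there is an $n$-element set $S\subseteq\omega_2$ such that $d(U)=0$ for every $U\subseteq S$ with at least two elements.
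\end{claim}

\begin{proof}[Proof of Claim]
For $k=1,\dots,n$ in turn, choose an ordinal $\xi_k<\omega_2$ and a set $S_k\subseteq[\xi_k,\omega_2)$ of cardinality~$\aleph_1$ as follows. Take~$\xi_k$ such that $S_1\cup\dots\cup S_{k-1}\subseteq\xi_k$. Then take~$S_k$ disjoint from the sets of exceptions given by Claim~\ref{Cl:Grid} for~$\xi_k$ and all finite $V\subseteq\xi_k$. This is possible, as there are at most~$\aleph_1$ such sets~$V$.

Now we choose $\alpha_k\in S_k$ in the \emph{reverse} order, starting with any $\alpha_n\in S_n$. Suppose that $\alpha_{j+1}$, \dots, $\alpha_n$ have been chosen. A nonempty set~$W$ of these ordinals has the form $V\cup\set{\alpha_k}$, where $k>j$ and $V\subseteq\set{\alpha_{j+1},\dots,\alpha_{k-1}}\subseteq\xi_k$. Every element of~$S_j$ is smaller than $\min(V\cup\set{\xi_k})$. By the choice of~$S_k$, only countably many $\alpha\in S_j$ satisfy $d(\set{\alpha}\cup W)\neq0$. There are finitely many sets~$W$, so some $\alpha_j\in S_j$ satisfies $d(\set{\alpha_j}\cup W)=0$ for all of them. The set $S:=\set{\alpha_1,\dots,\alpha_n}$ is as required.
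\end{proof}

Let $n>9/\delta^2$ and $t:=n^{-1/2}$. Let $S=\set{\alpha_1<\dots<\alpha_n}$ be given by Claim~\ref{Cl:Hom}. For each $\eps\in\Sigma$, the element
\[
w_\eps:=(1+t\eps_{\alpha_1}a_{\alpha_1})\cdots(1+t\eps_{\alpha_n}a_{\alpha_n})
=\sum_{U\subseteq S}t^{\card U}\eps_Ua_U
\]
has norm at most~$2$, by Lemma~\ref{L:Est}(ii). By using~\eqref{Eq:d}, we obtain
\[
2\geq\int_\Sigma\varphi_\eps(Qw_\eps)\,d\eps=\sum_{U\subseteq S}t^{\card U}d(U)\geq-1+\delta\sqrt n>2\,,
\]
a contradiction.
\end{proof}

\section{Simplex spaces of density~$\aleph_1$}\label{S:Al1}

The following result is essentially due to Dobbertin~\cite{Dobb}, who represented conical refinement monoids of cardinality at most~$\aleph_1$ by measures on Boolean algebras. We include the short argument needed here.

\begin{proposition}\label{P:Al1}
Let~$K$ be a nonempty Choquet simplex such that~$\Aff K$ has density at most~$\aleph_1$. Then there are a compact Hausdorff space~$L$ and a positive unital operator $\rC(L)\to\Aff K$ that maps the open unit ball onto the open unit ball.
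\end{proposition}

\begin{proof}
By a \emph{measure} on a Boolean algebra~$B$, we mean a finitely additive map from~$B$ to the positive cone of~$\Aff K$. Let~$\nu$ be a measure on a \emph{countable} Boolean algebra~$B$, with $\nu(1)=1$, and let $g\in\Aff K$ with $0\leq g\leq1$.

Write~$B$ as an increasing union of finite subalgebras~$B_k$, with $B_0=\set{0,1}$. We define a measure $\nu'\leq\nu$ on~$B$ one subalgebra at a time. Set $\nu'(1):=g$. If an atom~$b$ of~$B_k$ is the join of the atoms $b_1$, \dots, $b_l$ of~$B_{k+1}$, use Riesz decomposition to write $\nu'(b)=\sum_j\nu'(b_j)$ with $0\leq\nu'(b_j)\leq\nu(b_j)$. Now the formula
\[
(b,c)\mapsto\nu'(b)+\nu(c)-\nu'(c)
\]
defines a measure on the countable algebra $B\times B$. It extends~$\nu$ along the diagonal embedding, and it sends $(1,0)$ to~$g$.

Start with the two-element algebra and repeat this step~$\omega_1$ times, taking direct limits at limit stages. All the intermediate algebras are countable. We can thus obtain a Boolean algebra, with Stone space~$L$, and a measure~$\nu$ on it with $\nu(1)=1$ whose range is dense in $\setm{g\in\Aff K}{0\leq g\leq1}$. Integration with respect to~$\nu$ is a positive unital, thus contractive, operator $\rC(L)\to\Aff K$. The image of the unit ball contains all the elements $2\nu(b)-1$, so it is dense in $\Ball(\Aff K)$. The usual geometric series argument concludes the proof.
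\end{proof}

By combining the Johnson--Zippin Theorem with Corollary~\ref{C:Main}, and Proposition~\ref{P:Al1} with Theorem~\ref{T:Simplex}, we obtain the two critical cardinals.

\begin{corollary}\label{C:Crit}
The least density of a Lindenstrauss space which is not a quotient of a space~$\rC(L)$ is~$\aleph_1$. The least density of a simplex space which is not a quotient of a space~$\rC(L)$ is~$\aleph_2$. Both statements hold for isometric as well as for isomorphic quotients, and also with C*-algebras in place of the spaces~$\rC(L)$.
\end{corollary}

\section{Open problems}\label{S:Pbs}

By the Gluing Lemma, the vectors~$x_{\set{\alpha}}$, for $\alpha<\kappa$, span a copy of~$\ell_1(\kappa)$ in $X([\kappa]^{<\omega})$. So our examples are not Asplund spaces.

\begin{problem}
Is every Asplund Lindenstrauss space isomorphic to a quotient of a space~$\rC(L)$?
\end{problem}

The spaces of Corollary~\ref{C:Inj} have density greater than the continuum, and the use of the $\Delta$-System Lemma for countable sets makes this unavoidable in our proof.

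\begin{problem}
What is the least density of a $1$-separably injective Banach space which is not a quotient of a C*-algebra?
\end{problem}

\end{document}
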